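# On the Limits of Polynomial-Time Inference with High Dimensional Sparse CCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when inference in sparse canonical correlation analysis can be carried out in polynomial time. The data are Gaussian with one canonical pair, the dimensions are proportional to the sample size $n$, the sparsity exceeds $\sqrt n$, and the covariance matrices are unknown with bounded condition number. The answer is an explicit threshold $\rho_*$ for the canonical correlation, which depends on the condition number but not on the sparsity. Above it, we construct consistent tests and estimators. Below it, under the planted sparse vector conjecture, no polynomial-time procedure gives a nontrivial estimate of the directions or a shrinking confidence interval for the correlation, although exhaustive search is consistent. Under the same conjecture we find the exact minimax power of polynomial-time tests at every signal strength. The lower bounds rest on a comparison between sparse and unstructured directions, and a converse shows that its computational hypothesis is necessary.

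## 1. Introduction

Studies that record two large panels of variables on the same subjects, such as gene expressions and protein abundances, usually begin with three questions. Are the panels related, how strongly, and through which variables? Canonical correlation analysis (CCA) expresses these through the value $\rho$ and the maximizers $\alpha\in\mathbb R^p$, $\beta\in\mathbb R^q$ of
$$\max\ \alpha^T\Sigma_{xy}\beta\quad\text{subject to}\quad \alpha^T\Sigma_x\alpha=\beta^T\Sigma_y\beta=1 .$$
Sparse CCA, or SCCA (Witten et al., 2009), adds the assumption that $\alpha$ and $\beta$ have at most $s$ nonzero entries.

Gao et al. (2015) showed that the directions can be estimated consistently from $n$ observations when $s\log(p+q)=o(n)$, at a rate unaffected by the unknown matrices $\Sigma_x$ and $\Sigma_y$. Their estimator searches over all supports. Laha et al. (2021) gave computable tests and confidence intervals, which require $s\log(p+q)=o(\sqrt n)$ at best. They asked whether a restriction of this kind is necessary, and they stressed the role of $\Sigma_x$ and $\Sigma_y$ as nuisance parameters.

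A reduction from planted clique (Gao et al., 2017) shows that a computational barrier exists, but locates it only up to polynomial factors. This does not decide the common case in which $p$ and $q$ are comparable with $n$ and $\rho$ is fixed. There, even classical CCA detects large correlations without any sparsity (Bao et al., 2019). What is possible for $\sqrt n\ll s\ll n$ is therefore a question about constants.

### 1.1 Main contribution

Let $p/n\to c_1$ and $q/n\to c_2$, and let $\kappa$ bound the condition numbers of $\Sigma_x$ and $\Sigma_y$. Define
$$\delta_j=\min\Big(c_j,\,1-\frac1\kappa\Big),\qquad \tilde c_j=\frac{c_j-\delta_j^2}{(1-\delta_j)^2},\qquad \rho_*=(\tilde c_1\tilde c_2)^{1/4}.\tag{1}$$
We show that $\rho_*$ is the threshold for polynomial-time inference whenever $n^{1/2+\epsilon}\le s\ll n/\log n$.

* **Testing.** For $\rho<\rho_*$, the best power that a polynomial-time test of independence can guarantee at level $\zeta$ is
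$$\Phi\Big[\big\{-\tfrac12\log(1-\rho^4/\rho_*^4)\big\}^{1/2}-z_\zeta\Big].$$
For $\rho\ge\rho_*$ it is one (Theorem 1). The optimal tests use ridge regressions with $n\delta_j$ degrees of freedom and make no use of sparsity.
* **Above the threshold.** The directions can be estimated at rate $(s\log n/n)^{1/2}$. If $c_1<1$, any loading of larger order than $n^{-1/2}$ can be detected (Theorem 2). So the restriction $s\ll\sqrt n$ is unnecessary here.
* **Below the threshold.** In the worst case, estimated directions are asymptotically orthogonal to the truth, intervals for $\rho$ cannot shrink, and loadings as large as $n^{-1/4-\epsilon}$ cannot be detected (Theorem 3).

The negative results assume that a sparse vector planted in a random subspace is hard to detect. This assumption involves no sharp constant, and it lies polynomially far inside the range where that problem is believed to be hard. The main step is a comparison theorem (Theorem 4). It says that below $\rho_*$, every polynomial-time test behaves on certain sparse directions as it does on uniformly random ones. Theorem 5 is its converse.

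## 2. Mathematical Formalism

### 2.1 Structural assumptions

The rows of $(X,Y)\in\mathbb R^{n\times(p+q)}$ are independent centred Gaussian vectors with
$$\Sigma_{xy}=\rho\,\Sigma_x\alpha\beta^T\Sigma_y,\qquad \alpha^T\Sigma_x\alpha=\beta^T\Sigma_y\beta=1,\qquad 0\le\rho<1.\tag{2}$$
Let $\mathcal P(\rho)$ be the set of such laws for which $\alpha$ and $\beta$ have at most $s$ nonzero entries and the eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/\kappa,1]$. Nothing else is assumed about these matrices.

**Assumption 1 (Dimension and sparsity).** The constant $\kappa>1$ is fixed, $p/n\to c_1\in(0,\infty)$ and $q/n\to c_2\in(0,\infty)$. Moreover $n^{\gamma}\le s=o(n/\log n)$ for some $\gamma>1/2$.

### 2.2 Computational assumption

A procedure is *efficient* if it is a randomized algorithm using polynomially many exact real operations, Gaussian draws and matrix factorizations. As with circuits, it may contain polynomially many constants that depend on the dimension. Two sequences of laws are *indistinguishable* if, for every efficient test, its rejection probabilities under them differ by $o(1)$.

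Let $\pi=\pi_d$ be a law on the unit sphere of $\mathbb R^d$. Take $x\sim\pi$, $r=\lceil\eta d\rceil$, and independent $g_1,\dots,g_r\sim N(0,I_d)$. Consider the subspaces
$$U_0=\operatorname{span}(g_1,\dots,g_r),\qquad U_1=\operatorname{span}(x+\sigma d^{-1/2}g_1,\,g_2,\dots,g_r),\tag{3}$$
each presented by a uniformly random orthonormal basis. We call $\pi$ *hidden* if, for every $\epsilon>0$, there are $\eta\in(0,\epsilon)$ and $\sigma\in[0,\epsilon)$ for which $U_0$ and $U_1$ are indistinguishable.

**Assumption 2 (Planted sparse vector).** For every $\gamma'>1/2$, some sequence of laws on unit vectors with at most $d^{\gamma'}$ nonzero entries is hidden.

Supplement B discusses the evidence for this assumption.

### 2.3 Notation

Put $p_1=p$, $p_2=q$, $d=p+q$ and $b_j=(p_j/d)^{1/2}$. A vector $v\in\mathbb R^d$ has blocks $v_j\in\mathbb R^{p_j}$, and $\bar v=(v_1/\|v_1\|,v_2/\|v_2\|)$. Let $\mathbb S$ be the product of the unit spheres of $\mathbb R^p$ and $\mathbb R^q$, and let $\mathcal G=O(p)\times O(q)$.

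For matrices, $\|\cdot\|$ and $o_p(1)$ refer to the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $|V|=(V^TV)^{1/2}$. The standard normal distribution function is $\Phi$, and $z_\zeta=\Phi^{-1}(1-\zeta)$. The constant $C$ may change between occurrences.

## 3. Methodology

### 3.1 The general idea

The normalized canonical variates
$$a=X\alpha/\|X\alpha\|,\qquad b=Y\beta/\|Y\beta\|$$
satisfy $a^Tb\approx\rho$. Let $K_1$ and $K_2$ be $n\times n$ smoothing matrices built from $X$ and $Y$, standardized so that $\operatorname{tr}K_j=0$ and $\operatorname{tr}K_j^2=n$. Put
$$M=K_1K_2,\qquad \mu_1=a^TK_1a,\qquad\mu_2=b^TK_2b,\qquad \theta=\rho^2\mu_1\mu_2.\tag{4}$$
Each multiplication by $M$ roughly preserves the length of a generic vector, but multiplies the signal by $\theta$. We therefore want smoothers that make $\mu_j$ large for every admissible covariance matrix.

### 3.2 The procedures for SCCA

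**Smoothers.** Let $H_1=X(X^TX+n\lambda_1I)^{-1}X^T$. If $\delta_1=c_1$, take $\lambda_1=0$. Otherwise choose $\lambda_1$ so that $\operatorname{tr}H_1=n\delta_1$. Let $K_1$ be the positive multiple of $H_1-n^{-1}(\operatorname{tr}H_1)I$ with $\operatorname{tr}K_1^2=n$. Define $H_2$ and $K_2$ from $Y$ in the same way.

**Test of independence.** For a target alternative $\rho$ and an integer $L$, put
$$\theta_0=\frac{\rho^2}{\rho_*^2},\qquad T_L=\sum_{l=1}^L\frac{\theta_0^l}{2l}\operatorname{tr}M^l,\qquad \nu_L=\sum_{l=1}^L\frac{\theta_0^{2l}}{2l}.\tag{5}$$
Recompute $T_L$ $n$ times, with $Y$ replaced by $OY$ for independent Haar orthogonal matrices $O$. Reject if the observed value is among the largest $\lfloor\zeta(n+1)\rfloor$ of the $n+1$ values, breaking ties at random. Under independence these values are exchangeable, so the level is at most $\zeta$ for every $n$.

**Estimators.** Split the rows into three parts with proportions $1-2\epsilon$, $\epsilon$ and $\epsilon$.

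1. On the first part, compute the leading $2L$ left and right singular vectors of $Y^TM^LX$.
2. On the second part, run the lasso of $Yt$ on $X$ for each left singular vector $t$, and keep the fit of largest norm. Do the same with the right singular vectors and the panels exchanged.
3. On the third part, scale the two fits to have unit sample variance. Call them $\hat\alpha$ and $\hat\beta$, and let $\hat\rho$ be the absolute sample correlation of $X\hat\alpha$ and $Y\hat\beta$.

**Test for a loading, when $c_1<1$.** Let $X_i$ be the $i$th column of $X$, and $X_{-i}$ the remaining columns. Compute the above estimator of $\beta$ from $(X_{-i},Y)$, and call it $\tilde\beta$. Regress $X_i$ on $(X_{-i},Y\tilde\beta)$ by least squares. Reject $\alpha_i=0$ if the two-sided level $\zeta$ $t$-test for the coefficient of $Y\tilde\beta$ rejects, or if $|\hat\alpha_i|>(s\log n/n)^{1/4}$.

### 3.3 Why sparsity does not lower the threshold

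Our procedures use sparsity only after the signal has been found. The following heuristic, made rigorous in Supplement E, explains why nothing is lost.

Give the directions a uniform prior. Below the threshold, their posterior resembles a centred, well-conditioned Gaussian law. A number of independent posterior draws then span a subspace in which a typical vector explains the data as well as the truth does. Now rotate the data so that this subspace coincides with a given one. If the given subspace contains a planted sparse vector, the rotated data look as though they came from that vector. A procedure that exploited sparsity would therefore detect the planting.

## 4. Asymptotic Theory

### 4.1 The limits of efficient inference

Fix $\zeta\in(0,1)$. Let
$$\operatorname{Pow}(\rho)=\sup_\psi\ \liminf_{n\to\infty}\ \inf_{\mathcal P(\rho)}E\psi,$$
where $\psi$ ranges over efficient tests with $\limsup_n\sup_{\mathcal P(0)}E\psi\le\zeta$.

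**Theorem 1 (Optimal power).** *Under Assumptions 1 and 2, for every $\rho\in(0,1)$,*
$$\operatorname{Pow}(\rho)=\begin{cases}\Phi\big[\{-\tfrac12\log(1-\rho^4/\rho_*^4)\}^{1/2}-z_\zeta\big],&\rho<\rho_*,\\[2pt] 1,&\rho\ge\rho_*.\end{cases}$$
*Without Assumption 2, the test based on $T_L$ has asymptotic power at least $\Phi(\nu_L^{1/2}-z_\zeta)$, uniformly over $\mathcal P(\rho)$. This bound tends to the displayed value as $L\to\infty$.*

**Theorem 2 (Above the threshold).** *Suppose Assumption 1 holds and $\rho_*<\rho_0\le\rho_1<1$. For suitable constants $\epsilon$ and $L$, the following hold uniformly over $\mathcal P(\rho)$ and $\rho\in[\rho_0,\rho_1]$.*

*(a) Up to sign, $\hat\alpha$ and $\hat\beta$ have Euclidean error $O_p\{(s\log n/n)^{1/2}\}$. Moreover $\hat\rho-\rho=O_p(n^{-1/2}+s\log n/n)$.*

*(b) If $c_1<1$, the test of $\alpha_i=0$ has asymptotic level $\zeta$, and its power tends to one whenever $\sqrt n|\alpha_i|\to\infty$.*

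**Theorem 3 (Below the threshold).** *Suppose Assumptions 1 and 2 hold and $0<\rho<\min(1,\rho_*)$.*

*(a) Every efficient estimator $\hat u$ with values in the unit sphere satisfies $\inf_{\mathcal P(\rho)}E(\hat u^T\alpha)^2\to0$.*

*(b) Let an efficient test of $\alpha_1=0$ have asymptotic level $\zeta$, uniformly within $\mathcal P(\rho)$. For every $\epsilon>0$, its smallest power over the members of $\mathcal P(\rho)$ with $|\alpha_1|\ge n^{-1/4-\epsilon}$ is at most $\zeta+o(1)$.*

*(c) Let $I\subset(0,\rho]$ be a nondegenerate interval. If an efficient confidence interval for the canonical correlation has length at most $\epsilon_n\to0$, then its smallest coverage probability over $\bigcup_{t\in I}\mathcal P(t)$ tends to zero.*

**Remark 1 (The price of the nuisance parameters).** As $\kappa$ grows from one, $\tilde c_j$ grows from $c_j$. If $c_j<1$, it reaches $c_j/(1-c_j)$ at $\kappa=1/(1-c_j)$ and then stays constant. For $(c_1,c_2)=(0.6,0.4)$, the threshold is about $0.70$ when $\kappa$ is near one, about $0.92$ at $\kappa=1.5$, and one for $\kappa\ge2.5$. More generally, if $c_1+c_2\ge1$ and $\kappa$ is a large enough constant, Theorem 3 applies to every $\rho\in(0,1)$. Exhaustive search is consistent in all these cases (Gao et al., 2015).

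### 4.2 The comparison theorem

Our least favourable distributions are indexed by $w=(w_1,w_2)\in\mathbb S$:
$$\Sigma_x=I-\delta_1w_1w_1^T,\quad \Sigma_y=I-\delta_2w_2w_2^T,\quad \Sigma_{xy}=\rho\{(1-\delta_1)(1-\delta_2)\}^{1/2}w_1w_2^T.\tag{6}$$
They satisfy (2), with directions $w_j/(1-\delta_j)^{1/2}$. When $w$ is sparse, so are the columns of $\Sigma_x^{-1}$ and $\Sigma_y^{-1}$. Our negative results therefore persist under the sparse precision condition of Laha et al. (2021).

The comparison uses only the following features of (6).

**Definition 1.** A family $(P_w)_{w\in\mathbb S}$ of laws for data $Z$ of polynomial size is a *subcritical quadratic model* if there is a constant $C_0$ such that the following hold, with $w$ uniform in (ii) and (iii).

(i) The group $\mathcal G$ acts efficiently on the data, and $Z\sim P_w$ implies $RZ\sim P_{Rw}$. As a function of $w$, the likelihood is proportional to $\exp(d\,w^TBw/2)$ for a symmetric matrix $B=B(Z)$.

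(ii) There are bounded deterministic numbers $t_{jk}=t_{kj}$ with $w_j^TB_{jk}w_k=t_{jk}+O_p(d^{-1/2})$.

(iii) With probability tending to one, $\|B\|\le C_0$ and
$$A:=\operatorname{diag}\{(p_j/d+t_{j1}+t_{j2})I_{p_j}\}_{j=1,2}-B\ \succeq\ I/C_0 .$$

Call a law on the unit sphere of $\mathbb R^d$ *balanced* if $E(\|x_j\|-b_j)^2=O(1/d)$ for $j=1,2$. Throughout, $p/d$ has a limit in $(0,1)$.

**Theorem 4 (Comparison).** *Let $x$ have a hidden and balanced law. In every subcritical quadratic model, the data generated with $w=\bar x$ are indistinguishable from the data generated with $w$ uniform on $\mathbb S$.*

**Proposition 1.** *If $0\le\rho<\min(1,\rho_*)$, then $n$ observations from (6) form a subcritical quadratic model. This remains true if $\delta_1,\delta_2,\rho$ are replaced by sequences converging to them.*

The hypothesis that the law is hidden cannot be dropped, even if one only cares about CCA.

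**Theorem 5 (Converse).** *Let $\pi$ be a sequence of laws on $\mathbb S$. Suppose that $w\sim\pi$ and uniform $w$ give indistinguishable data in every model covered by Proposition 1, for all choices of $n\asymp d$ and $\kappa$. Then the law of $(b_1w_1,b_2w_2)$ under $\pi$ is hidden.*

# Supplement

## A. Connection to Related Literature

**Computational lower bounds.** Reductions from planted clique to sparse principal components and SCCA are due to Berthet & Rigollet (2013), Gao et al. (2017) and Brennan & Bresler (2019). Bresler & Harbuzova (2025) relate the spiked covariance and Wigner models. These results hold up to polynomial or logarithmic factors. Bounds against low-degree polynomials are given by Ding et al. (2024) for principal components and by Laha & Mukherjee (2021) for SCCA. Moitra & Wein (2023) derive the optimal power of efficient tests in the spiked Wigner model from a strengthened low-degree conjecture; see also Nagda & Wein (2026). Xie & Huang (2026) study computational barriers to inference in sparse regression.

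**CCA without sparsity.** When $c_1+c_2<1$ and $\kappa$ is large, $\rho_*$ is the outlier threshold of Bao et al. (2019). The power in Theorem 1 has the form of the envelopes for invariant tests found by Onatski et al. (2013) and Johnstone & Onatski (2020). Du et al. (2026) give optimal spectral methods for correlated two-view models. Our results concern sparse alternatives that are statistically easy, and they cover all efficient procedures and every $\kappa>1$.

**Borrowed ideas.** Placing a planted subspace inside an invariant random matrix follows Bandeira et al. (2020). The balancing map in Supplement F.2 is a form of the reflection cloning of Brennan et al. (2018). Ridge regularization of CCA goes back to Vinod (1976). Trace-free smoothers and sequential conditioning on a Haar matrix come from message passing (Ma & Ping, 2017; Rangan et al., 2019). The second-moment argument in Supplement F.3 follows the method of Janson (1995).

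## B. On the Assumptions

Mao & Wein (2021) study (3) with $\sigma=0$ and a Bernoulli–Gaussian vector having about $k$ nonzero entries. A spectral method succeeds when $kr\ll d^{3/2}$. They prove that low-degree tests fail when $kr\gg d^{3/2}$, and conjecture that the problem is hard there. Assumption 2 needs only $k=d^{\gamma'}/2$ and $r=\eta d$, which is inside that range by a power of $d$.

It is enough to assume that no efficient test has *vanishing* errors in that range, along any sequence of dimensions. Indeed, take an instance in dimension $d\lceil\log d\rceil$ and split the coordinates into $\lceil\log d\rceil$ groups. The projections of the subspace onto these groups are independent instances in dimension $d$. Averaging a test with constant advantage over them gives vanishing errors.

We do not derive Assumption 2 from the planted clique conjecture, and we do not know whether that is possible. Our positive results use Gaussianity and the rank-one form (2). The negative results automatically extend to any larger model, such as sub-Gaussian data with several canonical pairs.

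## C. Proof Preliminaries

We prove uniform statements by considering arbitrary sequences of models, and we pass to subsequences freely. In Facts 1 and 2, data matrices have $n$ independent centred Gaussian rows, dimensions proportional to $n$, and covariance spectra in a fixed compact subset of $(0,\infty)$.

**Fact 1** (Silverstein, 1995; Rubio & Mestre, 2011). Let $\lambda$ lie in a compact subset of $(0,\infty)$. Let $m>0$ solve $\lambda m=1-\operatorname{tr}G/n$, where $G=m\Sigma_x(I+m\Sigma_x)^{-1}$, and put $\phi_2=\operatorname{tr}G^2/n$. For bounded deterministic $v$, up to $o_p(1)$,
$$\tfrac1n\operatorname{tr}(XX^T/n+\lambda)^{-1}=m,\qquad \tfrac1n\operatorname{tr}(XX^T/n+\lambda)^{-2}=\frac{m^2}{1-\phi_2},$$
$$\lambda v^T(X^TX/n+\lambda)^{-1}v=v^T(I-G)v.$$

**Fact 2** (Strong asymptotic freeness; Fan et al., 2021). Let $X$ and $Y$ be independent. There are free, self-adjoint, uniformly bounded elements $\mathsf x_n,\mathsf y_n$ of a $C^*$-algebra with a faithful trace such that, for every fixed polynomial $f$,
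$$\|f(XX^T/n,YY^T/n)\|\le\|f(\mathsf x_n,\mathsf y_n)\|+o_p(1).$$
The normalized traces of the two polynomials differ by $o_p(1)$. This is their theorem on GOE and deterministic matrices, applied with the whitened data as off-diagonal blocks of GOE matrices.

**Fact 3** (Mingo & Popa, 2013). Let $K_1,K_2$ be deterministic symmetric matrices of bounded norm, with $\operatorname{tr}K_j=0$ and $\operatorname{tr}K_j^2=n$. Let $O$ be Haar orthogonal. After centring, the variables $\operatorname{tr}(K_1OK_2O^T)^l$, $l\le L$, converge jointly to independent $N(0,2l)$ variables.

**Fact 4** (Standard inequalities).

(a) The total variation distance between $N(0,\Theta)$ and $N(0,\Theta')$ is at most $C\|\Theta^{-1}\|\,\|\Theta-\Theta'\|_F$.

(b) Under $N(0,\Theta)$, $\operatorname{Ent}(f^2)\le2\|\Theta\|E\|\nabla f\|^2$.

(c) A function on $SO(m)$ that is 1-Lipschitz in Frobenius norm has variance at most $C/m$.

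(d) $\||V|-|V'|\|_F\le\sqrt2\|V-V'\|_F$ (Araki & Yamagami, 1981).

**Fact 5** (Bickel et al., 2009; Raskutti et al., 2010). Consider an $s$-sparse Gaussian linear model with design spectrum in $[1/\kappa,1]$, noise variance at most one, and $s\log p=o(n)$. The lasso with penalty $C(\log p/n)^{1/2}$, for a large constant $C$, has Euclidean error $O_p\{(s\log p/n)^{1/2}\}$.

The following five lemmas are proved in Supplement H. The first two let us pass from a family of exponential tilts to a general reweighting.

**Lemma 1.** *Let $|f_d|\le1$ and $\xi_d\in\mathbb R^k$ be random, with $k$ fixed. Suppose that for every $h\in\mathbb R^k$, $\limsup Ee^{h^T\xi_d}<\infty$ and $Ef_de^{h^T\xi_d}\to0$. Then $Ef_d\ell_d(\xi_d)\to0$ for every uniformly bounded and uniformly Lipschitz sequence $\ell_d$.*

We will apply this when $v\sim N(0,\Theta/d)$, with $\Theta$ and $\Theta^{-1}$ bounded, and $\xi_d$ has entries $\sqrt d(v^TB_iv-Ev^TB_iv)$ with $\|B_i\|\le C$. In that case the moment condition holds. The weight $e^{h^T\xi_d}$ keeps $v$ centred Gaussian and changes $\Theta$ by $O(d^{-1/2})$.

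**Lemma 2.** *Let $a_d:(0,\infty)^k\to[-1,1]$ be $C\sqrt d$-Lipschitz near $(1,\dots,1)$. Let $S_i\sim\chi^2_{m_i}/m_i$ be independent, with $m_i\asymp d$. If $Ea_d(t_1S_1,\dots,t_kS_k)\to0$ whenever $t_i=1+O(d^{-1/2})$, then $a_d(1,\dots,1)\to0$.*

The next two lemmas hold for any sequence of models (2), sparse or not, with the dimensions of Assumption 1, spectra in a compact subset of $(0,\infty)$, and $\rho$ bounded away from one.

**Lemma 3.** *With probability tending to one, $\|K_j\|\le C$. The following statements, and their analogues for $Y$, also hold.*

*(a) If the spectrum of $\Sigma_x$ lies in $[1/\kappa,1]$, then $\mu_1\ge\tilde c_1^{-1/2}+o_p(1)$.*

*(b) If $\Sigma_x-I$ has bounded rank and $\Sigma_x\alpha=(1-\delta_1)\alpha+o(1)$, then up to $o_p(1)$,*
$$\mu_1=\tilde c_1^{-1/2},\qquad \lambda_1=(1-\delta_1)(c_1-\delta_1)/\delta_1,\qquad H_1/\delta_1-I=\tilde c_1^{-1/2}K_1 .$$

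**Lemma 4.** *There is a constant $C$ such that the following hold for every fixed $L$.*

*(a) $\|M^L\|\le CL^2\max(1,|\theta|)^L+o_p(1)$, and the $(2L+1)$th singular value of $M^L$ is at most $CL+o_p(1)$.*

*(b) $n^{-1}(\Sigma_y\beta)^TY^TM^LX\,\Sigma_x\alpha=\rho\,\theta^L\|\Sigma_x\alpha\|^2\|\Sigma_y\beta\|^2+o_p(1)$.*

*(c) Let $\bar t_l$ be the mean of $\operatorname{tr}(K_1OK_2O^T)^l$ over a Haar orthogonal $O$. The variables $\operatorname{tr}M^l-\bar t_l-\theta^l$, $l\le L$, converge jointly to independent $N(0,2l)$ variables.*

Finally, let $\mathbb Q$ be the law of $n$ observations from $N(0,I_d)$. Let $\Lambda_{\rho,w}$ be the likelihood ratio of (6) with respect to $\mathbb Q$, and let $\Lambda_\rho$ be its average over uniform $w$.

**Lemma 5.** *Let $\rho$ converge to a limit below $\min(1,\rho_*)$. For independent uniform $w,w'$, the variables $E_{\mathbb Q}\Lambda_{\rho,w}\Lambda_{\rho,w'}$ are uniformly integrable, and*
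$$E_{\mathbb Q}\Lambda_\rho^2=\mathcal V\,(1-\rho^4/\rho_*^4)^{-1/2}+o(1),\qquad \mathcal V=\prod_j(1-\delta_j^2/c_j)^{-1/2}.$$
*If $w_j^Tw_j'=u_j/\sqrt{p_j}$ with $u_j$ fixed, then $E_{\mathbb Q}\Lambda_{\rho,w}\Lambda_{0,w'}\to\exp\{\sum_j\delta_j^2u_j^2/(2c_j)\}$, which does not depend on $\rho$.*

## D. Proof of Theorem 2 and of Attainability in Theorem 1

### D.1 The test of independence

Put $\bar T_L=\sum_{l\le L}\theta_0^l\bar t_l/(2l)$. By Fact 3, the critical value is $\bar T_L+z_\zeta\nu_L^{1/2}+o_p(1)$. By Lemma 4(c),
$$T_L-\bar T_L-\sum_{l\le L}\frac{(\theta_0\theta)^l}{2l}\ \to\ N(0,\nu_L)\quad\text{in distribution}.\tag{7}$$
Lemma 3(a) gives $\theta\ge\theta_0+o_p(1)$, so the shift in (7) is at least $\nu_L+o_p(1)$. The power is therefore at least $\Phi(\nu_L^{1/2}-z_\zeta)-o(1)$. As $L\to\infty$, $\nu_L$ tends to $-\frac12\log(1-\theta_0^2)$ if $\theta_0<1$, and to infinity otherwise. ∎

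### D.2 Proof of Theorem 2(a)

The threshold (1) is continuous in $(c_1,c_2)$. For small $\epsilon$, Lemma 3(a) thus gives $\theta\ge\theta_1>1$ on the first part of the sample, with probability tending to one.

On that part, let $N=Y^TM^LX/n$, and let $P$ project onto its leading $2L$ left singular vectors. Both $\|\Sigma_x\alpha\|^2$ and $\|\Sigma_y\beta\|^2$ lie in $[1/\kappa,1]$. Lemma 4(a) and (b) give
$$\rho_0\theta_1^L/\kappa^2\le\|P\Sigma_y\beta\|\,\|N\|+CL+o_p(1).$$
Fix $L$ so that the left side exceeds $CL+1$. Since $\|N\|$ is bounded, one of the singular vectors $t$ has $|t^T\Sigma_y\beta|$ bounded away from zero.

Conditionally on the first part, $Yt$ follows a Gaussian linear model in $X$ with coefficient $\rho(t^T\Sigma_y\beta)\alpha$. By Fact 5, each of the $2L$ fits is within $O_p\{(s\log n/n)^{1/2}\}$ of a multiple of $\alpha$. The largest has norm bounded away from zero, so it estimates the direction of $\alpha$ at that rate. The argument for $\beta$ is the same, and it does not need $\alpha$ to be sparse.

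The third part adds errors of order $n^{-1/2}$. The absolute population correlation of the fitted variates is $\rho$ times the cosines of the two estimation angles, measured in the inner products $\Sigma_x$ and $\Sigma_y$. It is therefore $\rho+O_p(s\log n/n)$. ∎

### D.3 Proof of Theorem 2(b)

Given $(X_{-i},Y)$, the column $X_i$ follows a Gaussian linear model in $(X_{-i},Y\beta)$. Its noise variance $\tau^2$ and the coefficient $\vartheta$ of $Y\beta$ satisfy
$$\tau^{-2}=(\Sigma_x^{-1})_{ii}+\frac{\rho^2\alpha_i^2}{1-\rho^2},\qquad \vartheta=\frac{\tau^2\rho\,\alpha_i}{1-\rho^2}.$$
Since $\tilde\beta$ does not use $X_i$, the $t$-test is exact when $\alpha_i=0$. By part (a), the second rejection rule has vanishing size, and it detects $|\alpha_i|\ge2(s\log n/n)^{1/4}$.

In the remaining case $\alpha_i\to0$. Then $(X_{-i},Y)$ satisfies (2) with the same $\beta$ and correlation $\rho-o(1)$. So $\|Y(\tilde\beta\mp\beta)\|=o_p(\sqrt n)$ for one choice of sign. The residual of $Y\beta$ after projection on $X_{-i}$ has squared norm at least $(1-\rho^2)(n-p)\{1+o_p(1)\}$. The numerator of the $t$-statistic thus has conditional mean of order $\sqrt n|\alpha_i|$ and bounded variance, while its denominator is $O_p(1)$. ∎

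## E. Proof of Theorem 4

### E.1 Proof architecture

Let $\Psi(R)$ be the rejection probability of an efficient test whose input is $R\in\mathcal G$. For $w\in\mathbb S$, let $R_w$ be uniform among the elements of $\mathcal G$ that map $w$ to $\bar x$. Let $R_0$ be Haar on $\mathcal G$. Define
$$F(w)=E\Psi(R_w)-E\Psi(R_0),\qquad F(v)=F(\bar v)\quad(v\in\mathbb R^d),\tag{8}$$
where the expectation includes $x$. Then $|F|\le1$. We ignore the event that a block of $x$ vanishes, which has probability $O(1/d)$.

We show that $F$ has vanishing mean under successively larger classes of laws. Step 1 treats laws that a reduction can simulate directly. Step 2 extends this to all well-conditioned centred Gaussian laws, and Step 3 to the posterior of a subcritical model. Only Step 1 involves computation.

### E.2 Step 1: the reduction

Fix constants $C_0$ and $\epsilon>0$. Let $\mathcal E_j\subset\mathbb R^{p_j}$ be deterministic subspaces of dimension at most $p_j/2$. Let $\Theta$ be a covariance on $\mathcal E=\mathcal E_1\oplus\mathcal E_2$ with spectrum in $[1/C_0,C_0]$. Suppose that
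$$\operatorname{tr}\Theta_{jj}/d+1/C_0\le\tau_j\le C_0.$$
Take independent $y\sim N(0,\Theta/d)$, $g\sim N(0,I_d)$ and uniform unit vectors $u_j\in\mathcal E_j^\perp$. Put
$$v^\tau_j=y_j+(\tau_j-\|y_j\|^2)_+^{1/2}u_j.\tag{9}$$

**Lemma 6.** $EF(v^\tau+\epsilon g/\sqrt d)\to0$.

*Proof.* Rescale the blocks so that $\tau_j=1$, enlarging $C_0$ if necessary. The noise levels become $\epsilon_j$, bounded away from zero and infinity. Let $\mathcal L_j$ be the law of the cosine between a unit vector $e\in\mathbb R^{p_j}$ and $e+\epsilon_jg_j/\sqrt d$.

Outside an event of vanishing probability, the normalized blocks of $v^\tau+\epsilon g/\sqrt d$ have the following *target law*. Draw $v^\tau$ and independent $h_j\sim\mathcal L_j$. Then draw independent unit vectors $w_j$, uniformly subject to $w_j^Tv^\tau_j=h_j$.

Choose small $\eta$ and $\sigma$ for which the subspaces (3) are indistinguishable. The constants and $O_p$ terms below do not depend on $\eta$ or $\sigma$.

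*The algorithm.* Its input is an orthonormal basis $V\in\mathbb R^{d\times r}$ with row blocks $V_1,V_2$. It uses a constant $\omega=1-O(\eta)$, specified below.

1. Compute the polar decompositions $V_j=Q_j|V_j|$.
2. Let $\tilde\Theta$ be $\Theta$ with its off-diagonal blocks divided by $\omega$. Draw a matrix $\Gamma$ with $r$ independent $N(0,\tilde\Theta/d)$ columns, and uniform orthonormal $r$-frames $N_j$ in $\mathcal E_j^\perp$. Form the orthonormal frames
$$S_j=\Gamma_j+N_j(I-\Gamma_j^T\Gamma_j)^{1/2}.$$
3. Draw $R_j'\in O(p_j)$ uniformly, subject to $R_j'S_j=Q_j$.
4. Let $J_j$ be a Haar conjugate of a skew-symmetric matrix for which $I+J_j^2$ is a projection of rank at most one. Draw $h_j\sim\mathcal L_j$, and put $O_j=\exp(\vartheta_jJ_j)$, where $\cos\vartheta_j=h_j(1+\sigma^2)^{1/2}$ and $\vartheta_j\in[0,\pi]$.
5. Run $\Psi$ on $R=(O_1R_1',O_2R_2')$.

For small $\eta$, the matrix $\tilde\Theta$ is positive definite. Also
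$$\|\Gamma_j\|\le(\operatorname{tr}\Theta_{jj}/d)^{1/2}+C\sqrt\eta+o_p(1).$$
So for small $\eta$ and $\sigma$, steps 2 and 4 are well defined with probability tending to one. On the exceptional events, take $S_j=N_j$ or $O_j=I$.

Under $U_0$, the law of $V$ is invariant under $\mathcal G$. Hence $R$ is Haar, and the algorithm rejects with probability $E\Psi(R_0)$.

*The planted case.* Let $z$ be the unit vector along $x+\sigma d^{-1/2}g_1$. Define
$$w=R^T\bar x,\qquad a_j=|V_j|V^Tz/\|z_j\|,\qquad v_j'=S_ja_j .$$
The $a_j$ are unit vectors, $Q_ja_j=\bar z_j$, and $R_j'v_j'=\bar z_j$. We use two invariances.

First, let $G\in\mathcal G$ fix $x$. Given $x$, the map $(z,V,O)\mapsto(Gz,GV,GOG^T)$ preserves the law and sends $R$ to $GR$. So, given $(x,w)$, the rotation $R$ is uniform among those mapping $w$ to $\bar x$. It therefore suffices to show that the law of $w$ given $x$ is close to the target law in expected total variation.

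Second, given $(x,z,O)$, the law of $V$ is invariant under the elements of $\mathcal G$ that fix $z$, and these do not change $v'$. Given $v'$ as well, the $w_j$ are therefore independent and uniform subject to
$$w_j^Tv_j'=h_j':=\bar x_j^TO_j\bar z_j .$$
Given $(x,z)$, the variables $v'$, $h_1'$ and $h_2'$ are independent. We compare them with their targets separately.

*The law of $v'$.* Given $(z,V)$, the vector $v'$ has the form (9), except that the off-diagonal blocks of $\Theta$ are multiplied by $a_1^Ta_2/\omega$. By Fact 4(a), its distance from $v^\tau$ is at most $C\sqrt d\,|a_1^Ta_2-\omega|+o(1)$. We claim that $\omega=1-O(\eta)$ can be chosen so that
$$E|a_1^Ta_2-\omega|\le C(\eta/d)^{1/2}\quad\text{for all large }d.\tag{10}$$

Let $D=\|a_1-a_2\|$, which does not depend on the choice of basis. We may thus take $V=(z,V')$, with $V'$ a uniform frame in $z^\perp$. Then $a_j=|V_j|e/\|z_j\|$, where $e$ is the first coordinate vector. Balance gives $E(\|z_j\|-b_j)^2\le C/d$. Since $D\le2$, we may restrict to $\|z_j\|\ge b_j/2$ at a cost of $C/d$ in the second moments below.

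On that set, $D$ is $C$-Lipschitz in $V$ by Fact 4(d). Fact 4(c) gives $\operatorname{var}(D\mid z)\le C/d$. Rotating $z$ to $z^0=(b_1\bar z_1,b_2\bar z_2)$ in their common plane changes $V$ by at most $\sqrt2\|z-z^0\|$ in Frobenius norm. By invariance, the conditional mean of $D$ at $z^0$ is a constant $D_0$. Hence
$$E(D-D_0)^2\le C/d.$$
Next, with $t=\|z_j\|$, the identity $|V_j|-tI=(|V_j|+tI)^{-1}(V_j^TV_j-t^2I)$ gives
$$\|a_j-e\|\le\|V_j'^Tz_j\|/t^2 .$$
As $E(\|V_j'^Tz_j\|^2\mid z)\le(r-1)/(d-1)$, we get $ED^2\le C\eta$ and $D_0^2\le C\eta$. Take $\omega=1-D_0^2/2$. Then $a_1^Ta_2-\omega=(D_0-D)(D_0+D)/2$, and Cauchy–Schwarz gives (10).

*The law of $h_j'$.* We have
$$h_j'=\cos\vartheta_j\,\bar x_j^T\bar z_j+\sin\vartheta_j\,\bar x_j^TJ_j\bar z_j+(1-\cos\vartheta_j)\,\bar x_j^T(I+J_j^2)\bar z_j .$$
By balance, the tangent of the angle between $x_j$ and $z_j$ is $\sigma\{1+O_p(d^{-1/2})\}$. The vector $J_j\bar x_j$ is isotropic in $\bar x_j^\perp$. The three inner products above are therefore
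$$(1+\sigma^2)^{-1/2}+\sigma O_p(d^{-1/2}),\qquad \sigma O_p(d^{-1/2}),\qquad O_p(d^{-1}).$$
Put $h_j^0=(1+\epsilon_j^2b_j^2)^{-1/2}$. Given $(x,z,J_j)$, the variable $h_j'$ is a function of $h_j$. Its derivative is $1+o_p(1)$ uniformly on a fixed neighbourhood of $h_j^0$, and it moves $h_j^0$ by $\sigma O_p(d^{-1/2})+O_p(d^{-1})$.

Finally, $h_j/(1-h_j^2)^{1/2}$ has the law of $(\sqrt d/\epsilon_j+N)/\chi_{p_j-1}$, with $N$ an independent standard normal variable. So, along subsequences, $\sqrt d(h_j-h_j^0)$ converges in total variation to a nondegenerate normal law. By a change of variables, the expected distance between $\mathcal L_j$ and the conditional law of $h'_j$ tends to zero as $d\to\infty$ and then $\sigma\to0$.

*Conclusion.* The difference between the rejection probabilities under $U_1$ and $U_0$ is $o(1)$, since the algorithm is efficient. It also equals $EF(v^\tau+\epsilon g/\sqrt d)$, up to an error whose upper limit vanishes as $\eta,\sigma\to0$. The lemma follows. ∎

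### E.3 Step 2: Gaussian laws

**Lemma 7.** *If $\Theta$ is a deterministic $d\times d$ covariance with spectrum in $[1/C_0,C_0]$, and $v\sim N(0,\Theta/d)$, then $EF(v)\to0$.*

*Proof.* First let $v$ have covariance $(\Theta'\oplus\epsilon^2I_{\mathcal E^\perp})/d$, where $\mathcal E$ and $\Theta'$ satisfy the conditions of Step 1. We show that
$$EF(v+\epsilon g/\sqrt d)\to0.\tag{11}$$
Let $y$ be the projection of $v$ on $\mathcal E$. Let $f_j$ be the scaled chi-squared density of $\|v_j-y_j\|^2$, and put $\tau_j(t)=E\|v_j\|^2+t_j/\sqrt d$. The left side of (11) equals
$$\int_{\mathbb R^2}E\Big[F\big(v^{\tau(t)}+\epsilon g/\sqrt d\big)\prod_jd^{-1/2}f_j\{\tau_j(t)-\|y_j\|^2\}\Big]\,dt .$$
For fixed $t$, the product is a uniformly bounded and Lipschitz function of $\xi_j=\sqrt d(\|y_j\|^2-E\|y_j\|^2)$, $j=1,2$. Lemma 6 applies under every exponential tilt in $\xi$. By Lemma 1, the integrand tends to zero, and it is uniformly bounded. By Chebyshev's inequality, the region $\|t\|>L$ contributes at most $C/L^2$. This proves (11).

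For general $\Theta$, take $\epsilon^2=1/(4C_0)$ and $m=\lfloor\min(p,q)/2\rfloor$. Let $H$ have $m$ independent $N(0,\Theta-2\epsilon^2I)$ columns, so that $\|H\|^2\le Cd$ with probability tending to one. Given such an $H$, let $\mathcal E_j$ be the column space of its $j$th row block. For $t=1+O(d^{-1/2})$, (11) shows that $F$ has mean $o(1)$ under
$$N\{0,(2\epsilon^2I+tHH^T/m)/d\},$$
uniformly over these $H$.

Now average over $H$. The resulting law is the mixture of
$$N\big[0,\{2\epsilon^2I+tS(\Theta-2\epsilon^2I)\}/d\big],\qquad S\sim\chi_m^2/m .$$
By Fact 4(a), the mean of $F$ under this Gaussian law is $C\sqrt d$-Lipschitz in $tS$. Lemma 2 shows that it tends to zero at $tS=1$. ∎

### E.4 Step 3: the posterior

Represent the uniform prior as $w=\bar v$, with independent $v_j\sim N(0,I/p_j)$. Let $\Pi_Z$ be the posterior law of $v$. When $A\succ0$, let $\Gamma_Z=N(0,A^{-1}/d)$. Let $\xi\in\mathbb R^5$ have entries
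$$\sqrt d(\|v_j\|^2-1)\quad(j=1,2),\qquad \sqrt d(v_j^TB_{jk}v_k-t_{jk})\quad(j\le k).$$

**Lemma 8.** *Fix $\epsilon\in(0,1/2)$. For large $d$, there is a set of data of probability at least $1-\epsilon$ on which Definition 1(iii) holds and*
$$\ell_Z(\xi)\,\Gamma_Z\le\Pi_Z,\qquad \int\ell_Z(\xi)\,d\Gamma_Z\ge1-\epsilon .$$
*Here the functions $\ell_Z\ge0$ are bounded, Lipschitz and supported in a bounded set, uniformly in $d$ and $Z$.*

*Proof.* Put $r_j=\|v_j\|$. The definition of $A$ gives $d\Pi_Z/d\Gamma_Z=e^{\varphi}/N_Z$, where $N_Z$ is a normalizing constant and
$$\varphi=\frac d2\Big\{\sum_{j,k}(\bar v_j^TB_{jk}\bar v_k-t_{jk})(1-r_jr_k)+t_{12}(r_1-r_2)^2\Big\}.$$
This is a function of $\xi$. On bounded sets, it and its gradient in $\xi$ are bounded uniformly in $d$.

By Definition 1(ii), $\xi=O_p(1)$. For large $L$, Markov's inequality gives a set of data of probability at least $1-\epsilon$ on which (iii) holds and $\Pi_Z(\|\xi\|>L)\le\epsilon$. Let $\varsigma$ be a smooth cutoff with values in $[0,1]$, equal to one on $\|\xi\|\le L$ and to zero outside $\|\xi\|\le L+1$. Put $f=\varsigma(\xi) e^{\varphi/2}$ and $\ell_Z=f^2/N_Z$. It remains to bound $N_Z$ from below.

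We have $\|\nabla_vf\|^2\le Cd\,e^\varphi$ and $\int f^2d\Gamma_Z\ge N_Z/2$. Jensen's inequality and Fact 4(b) give
$$\log\frac1{\Gamma_Z(\|\xi\|\le L+1)}\le\frac{\operatorname{Ent}_{\Gamma_Z}(f^2)}{\int f^2d\Gamma_Z}\le\frac{(2C_0/d)\,Cd\,N_Z}{N_Z/2}=O(1).$$
Since $\varphi$ is bounded on $\|\xi\|\le L+1$, it follows that $N_Z$ is bounded away from zero. ∎

### E.5 Completion of the proof

Let $\psi$ be an efficient test for the model. For fixed $Z$, let $F_Z$ be (8) with $\Psi(R)=\psi(RZ)$. Draw $(w,Z)$ under the uniform prior. By equivariance, $R_wZ$ has the law of the data under the prior $\bar x$, and $R_0Z$ has their law under the uniform prior. The difference in rejection probabilities is therefore
$$EF_Z(w)=E\int F_Z\,d\Pi_Z.$$
By Lemma 8, its absolute value is at most
$$2\epsilon+\sup_Z\Big|\int F_Z\,\ell_Z(\xi)\,d\Gamma_Z\Big|,$$
where the supremum is over the set in that lemma.

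Choose a deterministic sequence $Z$ that nearly attains the supremum. It can be built into $\Psi$ as constants. Lemma 7 applies to $\Gamma_Z$ and to each of its exponential tilts in $\xi$. After centring $\xi$, Lemma 1 shows that the integral tends to zero. Letting $\epsilon\to0$ proves Theorem 4. ∎

### E.6 A consequence for estimation

**Corollary 1.** *In the setting of Theorem 4, let $w=\bar x$. For every efficient estimator $\hat u\in\mathbb R^p$ with $\|\hat u\|\le1$, and all efficiently computed $\psi_1,\dots,\psi_p\in[0,1]$,*
$$E(\hat u^Tw_1)^2\to0,\qquad E\sum_i\psi_i\,(w_{1i}^2-1/p)\to0 .$$

*Proof.* First take $w$ uniform, and let $D_Z=E(w_1w_1^T\mid Z)$. Lemma 8 gives $\|D_Z\|\le\epsilon+O(1/d)$ on its good set. Since $\operatorname{tr}D_Z=1$, it follows that $E\|D_Z\|_F^2\to0$, which gives the first limit. The law of $D_Z$ is invariant under orthogonal conjugation. Each diagonal entry thus has mean $1/p$ and variance at most $2E\|D_Z\|_F^2/p^2$, which gives the second limit.

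To transfer these limits, let $\hat D(Z)$ be an efficiently computed symmetric matrix with $\|\hat D\|\le1$. It suffices to show that $Ew_1^T\hat Dw_1$ differs by $o(1)$ between the two priors.

Add to the data a matrix $H=hw_1w_1^T+W$. Here $W$ is an independent symmetric matrix with density proportional to $\exp(-d\|W\|_F^2/4)$. This adds $hH$ to $B_{11}$ and $h^2$ to $t_{11}$, so the model remains subcritical for small fixed $h>0$.

Given $(w,Z,\hat D)$, the variable $\operatorname{tr}(\hat DH)$ is normal with mean $hw_1^T\hat Dw_1$ and known variance $2\|\hat D\|_F^2/d\le2$. Add independent noise to bring the variance to $2$, and reject when the sum is positive. By Theorem 4, $E\Phi(hw_1^T\hat Dw_1/\sqrt2)$ differs by $o(1)$ between the priors. By Taylor's theorem, $Ew_1^T\hat Dw_1$ differs by at most $Ch^2+o(1)$. Now let $h\to0$. ∎

## F. Proof of Proposition 1 and of the Lower Bounds

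### F.1 Proof of Proposition 1

Define
$$\mathcal X=\operatorname{diag}\Big\{\frac X{\sqrt{n(1-\delta_1)}},\ \frac Y{\sqrt{n(1-\delta_2)}}\Big\},\qquad \Xi_t=\begin{pmatrix}I_n&tI_n\\tI_n&I_n\end{pmatrix}.$$
The likelihood of (6) has the form in Definition 1(i), with
$$B=\frac nd\,\mathcal X^T\big[\operatorname{diag}\{(1-\delta_j)I_n\}-\Xi_\rho^{-1}\big]\mathcal X .$$
The central limit theorem gives (ii), with $t_{j1}+t_{j2}=-n\delta_j/d$. The norm of $B$ is bounded with probability tending to one. Moreover $(d/n)A=A_\rho$, where
$$A_t=A_0+\mathcal X^T(\Xi_t^{-1}-I)\mathcal X,\qquad A_0=\operatorname{diag}\{(p_j/n-\delta_j)I_{p_j}\}+\mathcal X^T\operatorname{diag}(\delta_jI_n)\mathcal X .$$
In the limit, either $\delta_j<c_j$ or $\delta_j=c_j<1$. In the second case the corresponding sample covariance is well conditioned. So in both cases the smallest eigenvalue of $A_0$ is bounded away from zero.

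Let $\Omega=\mathcal XA_0^{-1}\mathcal X^T=\operatorname{diag}(\Omega_1,\Omega_2)$. Lemma 3(b) gives
$$\Omega_j-I=H_j/\delta_j-I+o_p(1)=\tilde c_j^{-1/2}K_j+o_p(1),\qquad \theta=\theta_0+o_p(1),$$
with $\theta_0<1$. Choose $L$ so that $CL^2\theta_0^L<1/4$. By Lemma 4(a) and a Neumann series, the matrix
$$I-t^2(\Omega_1-I)(\Omega_2-I)=I-(t/\rho_*)^2M+o_p(1)$$
has a bounded inverse, uniformly over $t\in[0,\rho]$, with probability tending to one. It is a Schur complement of the last factor in the identity
$$I+(\Xi_t^{-1}-I)\Omega=\Xi_t^{-1}\{I-(\Xi_t-I)(\Omega-I)\}.$$
The left side therefore has a bounded inverse, and Woodbury's formula gives $\|A_t^{-1}\|\le C$ on $[0,\rho]$. The eigenvalues of $A_t$ are continuous in $t$ and positive at $t=0$. Hence $A_\rho\succeq I/C$. ∎

### F.2 A hidden, balanced and sparse prior

Choose fixed integers $k_1,k_2$ and a sequence $m=m_n$ such that $p_j'=k_jm$ satisfies $p_j'/n\to c_j'<c_j$. We can make $c_j'$ as close to $c_j$ as we wish, so $\rho$ stays below the corresponding threshold. Put $k=k_1+k_2$ and $d'=km$.

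By the Schur–Horn theorem, there is an orthogonal $k\times k$ matrix $O$ whose first $k_1$ rows span a subspace with constant projection diagonal $k_1/k$. Take a vector from Assumption 2 in dimension $d'$, with $\gamma'\in(1/2,\gamma)$. Apply a random signed permutation to obtain $x'$, and put $x=(O\otimes I_m)x'$.

Orthogonal maps preserve the laws of $U_0$ and of the noise in (3), so the law of $x$ is hidden. The vector $x$ has $O(n^{\gamma'})=o(s)$ nonzero entries. Also $\|x_1\|^2=x'^TPx'$, where the projection $P$ has constant diagonal $p_1'/d'$. By the symmetry of $x'$,
$$E\big(\|x_1\|^2-p_1'/d'\big)^2=2\sum_{i\ne l}P_{il}^2\,E x_i'^2x_l'^2\le\frac2{d'-1}.$$
So the law of $x$ is balanced.

Use (6) in dimensions $(p_1',p_2')$ with $w=\bar x$, and append independent standard normal columns to reach dimensions $(p,q)$. The resulting laws belong to $\mathcal P(\rho)$. An efficient procedure for $(p,q)$ gives one for $(p_1',p_2')$, and $\rho_*$ is continuous. It therefore suffices to work in the smaller dimensions and finally let $c_j'\to c_j$. We now drop the primes from the dimensions.

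### F.3 Proof of the bound on power in Theorem 1

Let $\rho<\min(1,\rho_*)$, and write $E_\rho$ for expectation under (6) with uniform $w$. Let $\psi$ be an efficient test of asymptotic level $\zeta$. By Theorem 4 and Proposition 1, applied at $0$ and at $\rho$,
$$E_0\psi\le\zeta+o(1),\qquad \inf_{\mathcal P(\rho)}E\psi\le E_\rho\psi+o(1).$$
It remains to bound $E_\rho\psi$, which is a purely statistical problem. For a constant $C_1$, put
$$G=\min\{C_1,\ \exp(T_L-\bar T_L-\nu_L/2)\},\qquad \nu=-\tfrac12\log(1-\theta_0^2).$$
We show that $\Lambda_\rho$ is close to $\Lambda_0G$ in $L^2(\mathbb Q)$.

Suppose $w_j^Tw_j'=u_j/\sqrt{p_j}$ with $u_j$ fixed. After normalization, $\Lambda_{\rho,w}\Lambda_{0,w'}\mathbb Q$ is the law of a Gaussian sample. Its precision matrix is the sum of the two precision matrices minus $I$. The off-diagonal block has rank one, so the model has the form (2). As the overlaps vanish, its canonical correlation tends to $\rho$, and the conditions of Lemma 3(b) hold.

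By (7), $T_L-\bar T_L$ converges to $N(\nu_L,\nu_L)$ under this law. Under the normalized law $\Lambda_{0,w}\Lambda_{0,w'}\mathbb Q$ the panels are independent, and the limit is $N(0,\nu_L)$.

Let $N\sim N(0,\nu_L)$. Integrate over $(w,w')$ using Lemma 5, with Fatou's lemma for the cross term. This gives
$$E_{\mathbb Q}\Lambda_\rho^2\to\mathcal Ve^\nu,\qquad \limsup E_{\mathbb Q}\Lambda_0^2G^2\le\mathcal Ve^{\nu_L},$$
$$\liminf E_{\mathbb Q}\Lambda_\rho\Lambda_0G\ge\mathcal V\,E\min(C_1,e^{N+\nu_L/2}).$$
The last expectation tends to $e^{\nu_L}$ as $C_1\to\infty$. So, given $\epsilon>0$, we have $\limsup E_{\mathbb Q}(\Lambda_\rho-\Lambda_0G)^2\le\epsilon^2$ once $L$ and then $C_1$ are large.

For every $t>0$, it follows that
$$E_\rho\psi\le E_0\psi G+\epsilon+o(1)\le t\zeta+E(e^{N-\nu_L/2}-t)_++\epsilon+o(1).$$
At $t=\exp(z_\zeta\nu_L^{1/2}-\nu_L/2)$, the first two terms on the right sum to $\Phi(\nu_L^{1/2}-z_\zeta)$. Since $\nu_L\le\nu$ and $\epsilon$ is arbitrary, Theorem 1 follows. ∎

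### F.4 Proof of Theorem 3

Part (a) follows from Corollary 1, because $\alpha=w_1/(1-\delta_1)^{1/2}$.

For part (b), choose $\gamma'<1/2+2\epsilon$ in F.2. Permuting columns turns the given test into a test $\psi_i$ of $\alpha_i=0$ for each $i$. All but $o(p)$ of these hypotheses are true, so
$$p^{-1}E\sum_i\psi_i\le\zeta+o(1).$$
The coordinates with $|w_{1i}|<n^{-1/4-\epsilon}$ contribute $O(n^{\gamma'-1/2-2\epsilon})=o(1)$ to $\|w_1\|^2$. Hence $E\sum_i\psi_iw_{1i}^2$ is at least the smallest power minus $o(1)$. Corollary 1 gives the claim.

For part (c), let $\hat I$ be the confidence interval. Since $\int_I\mathbb Q(t\in\hat I)\,dt\le\epsilon_n$, there are $t_n\in I$ with $\mathbb Q(t_n\in\hat I)\to0$. Pass to a subsequence on which $t_n$ converges. By Cauchy–Schwarz and Lemma 5, the coverage tends to zero under (6) with correlation $t_n$ and uniform $w$. Checking whether $t_n\in\hat I$ is an efficient test. By Theorem 4, the coverage also tends to zero under the sparse prior. ∎

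## G. Proof of Theorem 5

Fix $\eta,\sigma\in(0,1)$ and an efficient test for (3). Put $x=(b_1w_1,b_2w_2)$.

**Step 1: replacing $\pi$ by the uniform law.** Given $t=1+O(d^{-1/2})$, take
$$n=d+\lceil\sigma^2r/t\rceil,\qquad \delta_j=p_j/n,\qquad \rho^2=\frac{\delta_1\delta_2}{(1-\delta_1)(1-\delta_2)} .$$
For large $\kappa$, we have $\rho\to\rho_*^2<\rho_*<1$, so Proposition 1 covers this model. After changing the sign of $Y$, its covariance is $I-(d/n)xx^T$.

The kernel of the first $d-r$ rows of the data is distributed as the span of $r$ independent Gaussian vectors with the inverse covariance $I+\{d/(n-d)\}xx^T$. Write these vectors as $g_i+\{d/(n-d)\}^{1/2}h_ix$, with $h\sim N(0,I_r)$, and rotate $h$ to the first axis. The kernel is then seen to have the law of $U_1$ with squared noise level
$$\frac{n-d}{\|h\|^2}=\frac{\sigma^2}{tS}\{1+O(1/d)\},\qquad S\sim\chi^2_r/r .$$

Let $a_d(t)$ be the difference in rejection probabilities between $w\sim\pi$ and uniform $w$, for $U_1$ with squared noise level $\sigma^2/t$. It is $C\sqrt d$-Lipschitz near one by Fact 4(a). By hypothesis, $Ea_d(tS)\to0$. Lemma 2 gives $a_d(1)\to0$.

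**Step 2: removing the uniform vector.** Let $w$ be uniform. Let $a_d(t_1,t_2)$ be the difference in rejection probabilities between $U_1$ with $x=(t_1^{1/2}b_1w_1,t_2^{1/2}b_2w_2)$ and $U_0$. Since $\sigma>0$, this function is $C\sqrt d$-Lipschitz near $(1,1)$.

Replace $t_j$ by $t_jS_j$, where $S_j\sim\chi^2_{p_j}/p_j$ and $t_j=1+O(d^{-1/2})$. The first spanning vector becomes Gaussian. After rescaling, its entries have variance $1+h/\sqrt d$ in the first block and one in the second, with $h$ bounded.

Multiply the matrix of spanning vectors on the right by a Haar matrix. The chi-squared divergence of the result from a standard Gaussian matrix is
$$E\{1-h^2(u^Tu')^2/d\}^{-p/2}-1\to0,$$
where $u,u'$ are independent uniform unit vectors in $\mathbb R^r$. Hence $Ea_d(t_1S_1,t_2S_2)\to0$, and Lemma 2 gives $a_d(1,1)\to0$. Together, the two steps show that $U_0$ and $U_1$ are indistinguishable. ∎

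## H. Proof of Technical Lemmas

### H.1 Proof of Lemmas 1 and 2

The two positive measures $E\{(1\pm f_d)1(\xi_d\in\cdot)\}$ are tight, so they converge weakly along a subsequence. Exponential moments of all orders are bounded, so their Laplace transforms converge too. The two limits have the same transform and therefore coincide. Along a further subsequence, $\ell_d$ converges locally uniformly. This proves Lemma 1.

For Lemma 2, take $f_d=a_d(S)$ and $\xi_{d,i}=\sqrt d(S_i-1)$. An exponential tilt multiplies each $S_i$ by $1+O(d^{-1/2})$ and has a bounded normalizing constant. Apply Lemma 1 with $\ell(\xi)=(1-\|\xi\|/\epsilon)_+$. Since $\liminf E\ell(\xi_d)>0$, the Lipschitz property gives $\limsup|a_d(1,\dots,1)|\le C\epsilon$. Now let $\epsilon\to0$. ∎

### H.2 Proof of Lemma 3

Drop the index $j=1$. If $\delta=c$, then $H$ is a projection of rank $p$ and $Ha=a$. All claims follow, with $\tilde c=c/(1-c)$.

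Otherwise $\delta=1-1/\kappa<\min(c,1)$. Let $m$ solve $\operatorname{tr}G/n=\delta$, with $G$ as in Fact 1. It is bounded away from zero and infinity. By Fact 1 and monotonicity in the penalty, the selected penalty is $(1-\delta)/m+o_p(1)$.

With $S=X^TX/n$, we have
$$H=I-\lambda(XX^T/n+\lambda)^{-1},\qquad X^THX/n=S-\lambda I+\lambda^2(S+\lambda)^{-1}.$$
Fact 1 and the identity $G=m\Sigma_x(I-G)$ then give, up to $o_p(1)$,
$$\tfrac1n\operatorname{tr}(H-\delta I)^2=(1-\delta)^2\frac{\phi_2}{1-\phi_2},\qquad a^T(H-\delta I)a=(1-\delta)\,\alpha^T\Sigma_xG\alpha .$$
The first quantity is bounded away from zero, which bounds $\|K\|$. Also
$$\mu=\alpha^T\Sigma_xG\alpha\,\{(1-\phi_2)/\phi_2\}^{1/2}+o_p(1).$$

For (a), put $\phi=m/(1+m)$. The spectrum of $G$ lies between $(1-\delta)\phi/(1-\delta\phi)$ and $\phi$. Hence $\phi_2\le\delta\phi$ and $\phi\ge\delta/c-o(1)$. So $\mu$ is asymptotically positive and, up to $o_p(1)$,
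$$\mu^2\ge\frac{(1-\delta)^2\phi}{\delta(1-\delta\phi)}\ge\frac{(1-\delta)^2}{c-\delta^2}=\frac1{\tilde c}.$$
For (b), we have $\phi\to\delta/c$ and $\phi_2\to\delta^2/c$, and all these inequalities become asymptotic equalities. Substitution gives the three stated limits. ∎

### H.3 Proof of Lemma 4

Let $\mathcal E=\operatorname{span}(a,b)$, with projection $P$, and note that $a^Tb=\rho+o_p(1)$. Put
$$\tilde K_1=K_1-\mu_1aa^T,\qquad \tilde K_2=K_2-\mu_2bb^T.$$
A *word* is a nonempty alternating product of these two matrices.

**Step 1: words do not return to $\mathcal E$.** Let $W$ be a fixed word. We claim that
$$\|WP\|\le C+o_p(1),\qquad u^TWu'=o_p(1),\tag{12}$$
where $C$ does not depend on $W$. Here $u$ and $u'$ may be bounded vectors in $\mathcal E$. We also allow $u=Yv/\sqrt n$ if $W$ begins with $\tilde K_1$, and $u'=Xv'/\sqrt n$ if $W$ ends with $\tilde K_2$, for bounded deterministic $v,v'$.

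Let $e$ be the unit vector along $b-(a^Tb)a$. Given $X$, it is uniform in $a^\perp$. Since $a^T\tilde K_1a=0$ and $\operatorname{tr}\tilde K_1=O_p(1)$, we get $P\tilde K_1P=o_p(1)$. By symmetry, $P\tilde K_2P=o_p(1)$.

Write $Y=Y\beta\beta^T\Sigma_y+N$, where $N$ has independent Gaussian rows and is independent of $(X,Y\beta)$. We may therefore replace $Y$ by $OY$, where $O$ is the identity on $\mathcal E$ and Haar on $\mathcal E^\perp$. Condition on $(X,Y)$ and evaluate $Wu'$ from right to left. Regard each multiplication by $O$ or $O^T$ outside $\mathcal E$ as a query. Given the earlier queries, $O$ is a Haar isometry between the orthogonal complements of the two revealed subspaces, which have bounded dimension and contain $\mathcal E$.

We show by induction that each queried vector is asymptotically orthogonal to the revealed subspace on its side. For $u'\in\mathcal E$, the first query is $\tilde K_ju'$, and the preceding bounds apply. For $u'=Xv'/\sqrt n$, treat $Pu'$ and $(I-P)u'$ separately.

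If the property holds for a query, its answer $h$ is within $o_p(1)$ of a uniform vector of the same length in a subspace of bounded codimension. We have $\operatorname{tr}\tilde K_j=O_p(1)$ and $\operatorname{tr}\tilde K_j^2=n+O_p(1)$. So the next query $\tilde K_jh$ has length $\|h\|+o_p(1)$. It is also asymptotically orthogonal to $h$ and to every bounded vector determined earlier.

This completes the induction and proves (12) for $u\in\mathcal E$. One further query handles $u=OYv/\sqrt n$.

**Step 2: comparison with independent panels.** Let $r_0$ be independent of the data and distributed as one coordinate of a uniform unit vector in $\mathbb R^n$. Then
$$b^0=r_0a+(1-r_0^2)^{1/2}e$$
is uniform and independent of $(X,\|Y\beta\|)$. Let $\mathcal T$ be the rotation of $\mathcal E$ taking $b^0$ to $b$, extended by the identity. Put
$$Y^0=\mathcal T^TY=\|Y\beta\|\,b^0\beta^T\Sigma_y+\mathcal T^TN,$$
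and let $K_2^0=\mathcal T^TK_2\mathcal T$ and $\tilde K_2^0=\mathcal T^T\tilde K_2\mathcal T$.

Given $X$, the law of $Y^0$ is invariant under left rotations. Hence Fact 3 applies to $\operatorname{tr}(K_1K_2^0)^l$, with centring $\bar t_l$. Replacing $\|Y\beta\|$ by an independent $\chi_n$ variable changes $Y^0$ by $O_p(1)$ in norm, and gives a copy of $Y$ independent of $X$.

Along a subsequence, each $K_j$ is within $o_p(1)$ of a fixed continuous function of the corresponding Gram matrix. When $\lambda_j=0$, this uses the gap between zero and the positive eigenvalues. By polynomial approximation and Fact 2,
$$\|(K_1K_2^0)^L\|\le\|(k_1k_2)^L\|+o_p(1),$$
where $k_1,k_2$ are free and bounded, with mean zero and variance one.

The right side is bounded by a standard argument (Ricard & Xu, 2006). On the free product Hilbert space, $k_j$ is a sum of three operators, which create, modify or delete a first tensor factor of type $j$. Their norms are at most $1$, $\|k_j\|$ and $1$. After a creation or a modification, the next factor of an alternating product can only create. Thus at most $4L+1$ terms survive, each with at most one modification. Therefore
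$$\|(K_1K_2^0)^L\|\le CL+o_p(1).\tag{13}$$

Step 1 also applies to words in $\tilde K_1$ and $\tilde K_2^0$. Make the following two expansions.

* In $(K_1K_2^0)^L$, write $K_1=\tilde K_1+\mu_1aa^T$ and $K_2^0=\tilde K_2^0+\mu_2b^0b^{0T}$.
* In $(\tilde K_1\tilde K_2)^L=(\tilde K_1\mathcal T\tilde K_2^0\mathcal T^T)^L$, write $\mathcal T=I+P(\mathcal T-I)P$.

Both have leading term $(\tilde K_1\tilde K_2^0)^L$. By (12) and $a^Tb^0=o_p(1)$, terms with two or more finite-rank insertions have norm and trace $o_p(1)$. Each of the $O(L)$ terms with one insertion has norm at most $C+o_p(1)$ and trace $o_p(1)$. With (13), this gives
$$\|(\tilde K_1\tilde K_2)^L\|\le CL+o_p(1),\qquad \operatorname{tr}(\tilde K_1\tilde K_2)^L=\operatorname{tr}(K_1K_2^0)^L+o_p(1).\tag{14}$$

**Step 3: restoring the signal.** Expand $M^L$ using $K_1=\tilde K_1+\mu_1aa^T$ and $K_2=\tilde K_2+\mu_2bb^T$. By (12), a term is negligible unless its rank-one factors are consecutive. There are $O(L^2)$ terms with one such run, each of norm at most $C\max(1,|\theta|)^L+o_p(1)$. Grouping them by the position where the run starts shows that their sum has rank at most $2L$. With (14), this proves (a).

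In (b), by (12), only the term with all $2L$ factors of rank one survives. Up to $o_p(1)$,
$$(\Sigma_y\beta)^TY^Ta/\sqrt n=\rho\|\Sigma_y\beta\|^2,\qquad b^TX\Sigma_x\alpha/\sqrt n=\rho\|\Sigma_x\alpha\|^2 .$$
Multiplying these by $(\mu_1\mu_2)^L\rho^{2L-1}$ gives (b).

In the trace, cyclicity and (12) remove every term that contains factors of both kinds. Thus
$$\operatorname{tr}M^l=\operatorname{tr}(\tilde K_1\tilde K_2)^l+\theta^l+o_p(1).$$
Now (c) follows from (14) and Fact 3. ∎

### H.4 Proof of Lemma 5

Let $\Delta=\Delta_\rho$ be the symmetric $2\times2$ matrix with diagonal entries $-\delta_j$ and off-diagonal entry $\rho\{(1-\delta_1)(1-\delta_2)\}^{1/2}$. The matrix $I+\Delta$ is positive definite with trace below two, so $\|\Delta\|<1$. Put $\omega_j=w_j^Tw_j'$ and $D=\operatorname{diag}(\omega_1,\omega_2)$. Gaussian integration gives
$$E_{\mathbb Q}\Lambda_{\rho,w}\Lambda_{\rho',w'}=\det(I-\Delta_\rho D\Delta_{\rho'}D)^{-n/2}.\tag{15}$$
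Expanding at $\omega_j=u_j/\sqrt{p_j}$ proves the last assertion of the lemma.

The inequality $\rho<\rho_*$ is equivalent to $(\Delta_{jl}^2)_{j,l}\prec\operatorname{diag}(c_1,c_2)$. Hence $(\Delta_{jl}^2)_{j,l}\preceq(1-\epsilon)\operatorname{diag}(p_j/n)$ for some $\epsilon>0$ and all large $n$.

Let $\|\cdot\|_{2k}$ denote a Schatten norm. Apply the three-lines theorem to $z\mapsto|D|^{kz/2}\Delta|D|^{kz/2}$, interpolating between the operator and Frobenius norms. Together with Hölder's inequality, this gives
$$\operatorname{tr}(\Delta D)^{2k}\le\big\||D|^{1/2}\Delta|D|^{1/2}\big\|_{2k}^{2k}\le\sum_{j,l}\Delta_{jl}^2|\omega_j\omega_l|^k\le(1-\epsilon)\sum_j\frac{p_j}n\,\omega_j^{2k}.$$
Divide by $k$ and sum over $k\ge1$. It follows that (15), with $\rho'=\rho$, is at most
$$\prod_j(1-\omega_j^2)^{-(1-\epsilon)p_j/2}.$$
The $\omega_j$ are independent, with densities proportional to $(1-\omega_j^2)^{(p_j-3)/2}$. In the variables $u_j=\sqrt{p_j}\,\omega_j$, the integrand is thus dominated by a Gaussian function. This proves uniform integrability and gives
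$$E_{\mathbb Q}\Lambda_\rho^2=\det\big\{I-(\Delta_{jl}^2/\sqrt{c_jc_l})_{j,l}\big\}^{-1/2}+o(1)=\mathcal V(1-\rho^4/\rho_*^4)^{-1/2}+o(1).\qquad∎$$
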